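# Suppressing all parametric resonances of a Hyperloop vehicle with one gain-independent parametric force

Claude

*Autonomous unpublished manuscript*

This paper considers an electromagnetically suspended vehicle whose support moves and whose aeroelastic coefficient can be modulated. For harmonic support motion, a suitable modulation is known to remove the principal resonance zone within a first-harmonic approximation. We strengthen that result in three ways, without truncating any series. First, a causal filter of the support motion, independent of the control gains, suppresses the resonance for non-periodic motion as well. An energy analysis gives an explicit stable domain whose loss of width is quadratic in the amplitude. Second, for every periodic support motion below an explicit bound, we construct one modulation that closes all harmonic and subharmonic resonance zones exactly and simultaneously. The bound includes the published Hyperloop parameters. Third, we show that the quadratic loss cannot be avoided, and that any periodic modulation departing from the filter at first order suffers a linear loss. In all cases the mean aeroelastic coefficient is unchanged.

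Keywords: Hyperloop, electromagnetic suspension, suppression of parametric resonance, aeroelastic force, Floquet theory, coexistence, non-periodic excitation.

## 1 Introduction

A Hyperloop vehicle with electromagnetic suspension travels very close to its guideway. Small irregularities therefore change the air gap by a large fraction and make the coefficients of the control loop time dependent. Parametric resonance can then destabilize the vehicle at control gains that would be safe on a smooth track.

Paul et al. [1] studied a suspended mass with PD control under harmonic base excitation. With a first-harmonic Hill determinant, they found an elliptical resonance zone in the plane of the gains. They also showed that modulating the aeroelastic coefficient shrinks this ellipse to a point. Their optimal amplitude is complex, which they attributed to the truncation. A later study [2] obtained the simple and combination resonance zones of a vehicle with two magnets, again at first order. Earlier, Yabuno et al. [3] cancelled the parametric resonance of a levitated body with an actively driven pendulum.

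In other systems, parametric excitation has been used to quench self-excited vibration [4], and a cancellation between two modulated coefficients has been found in a second-order model of primal-dual learning [5]. The exact disappearance of a resonance zone is called coexistence and is classical for Ince's equation [6]. For Hill's equation $\ddot y+(\lambda+V(t))y=0$, Borg's theorem states that all zones disappear only if $V$ is constant [6]. The suspension equation is of third order and has two gains, so this theory does not apply to it directly.

The present work asks whether one modulation can remove every zone exactly, what can be done for a non-periodic track, and how much stability must still be lost. The idea of aeroelastic suppression is that of [1]. Two techniques are also borrowed: continuation of an energy estimate from a constant-coefficient system, as in [7], and reduction to two resonant Fourier modes, as used for spectral gaps in [8,9].

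Section 2 states the problem. Section 3 treats arbitrarily varying coefficients, and Section 4 treats periodic ones. Section 5 gives the conclusions.

## 2 Problem statement

We use the linearized model of [1] (its Eqs. (35), (36) and (47)), with a general base motion. The steady-state gap is $\Delta(t)=z_0+w(t)$. It stays away from zero, and $w$ and $\dot w$ are continuous and bounded. Let $x$ be the gap perturbation, $I_{\rm tr}$ the current perturbation, $\Phi_0=\sqrt{mg/C}$ and $\psi=(I_{\rm tr}-\Phi_0x)/\Delta$. The equations of motion become

$$m\ddot x=-2C\Phi_0\psi+\mu(t)\dot x,\qquad 2C\dot\psi+R\Delta\psi=(K_p-R\Phi_0)x+K_d\dot x. \tag{1}$$

Here $m$ is the mass, $C$ the magnet constant, $R$ the resistance, $K_p,K_d$ the gains, and $\mu(t)$ the aeroelastic coefficient, with mean $\mu_0$. We introduce

$$\begin{gathered}a_0=\frac{Rz_0}{2C},\quad \alpha=\frac{Rw}{2C},\quad b_0=\frac{\mu_0}{m},\quad \beta=\frac{\mu-\mu_0}{m},\quad c=a_0-b_0,\\ p=\frac{\Phi_0}{m}(K_p-R\Phi_0),\qquad q=\frac{\Phi_0}{m}K_d-a_0b_0,\end{gathered} \tag{2}$$

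and assume $0\le b_0<a_0$. With $D=d/dt$, eliminating $\psi$ gives

$$(D+a_0+\alpha)(D-b_0-\beta)\dot x+(q+a_0b_0)\dot x+px=0. \tag{3}$$

Throughout, "stable" means uniformly exponentially stable. For $\alpha=\beta=0$ the characteristic polynomial is $s^3+cs^2+qs+p$, and the stable domain is the wedge $0<p<cq$.

The analysis rests on the variables

$$h=\frac{\alpha+\beta}{2},\qquad \rho=\frac{\alpha-\beta}{2},\qquad W=\dot h+2a_0h-c\alpha+h^2. \tag{4}$$

Since $\alpha\beta=h^2-\rho^2$ and $a_0\beta+b_0\alpha=2a_0h-c\alpha$, Eq. (3) is exactly

$$Lx:=(D+\rho)^2\dot x+c\ddot x+(q-W)\dot x+px=0. \tag{5}$$

The task is to choose $\beta$, with zero mean and without reference to $p$ and $q$.

## 3 Stability analysis for arbitrarily varying coefficients

### 3.1 Modulation law

We remove the linear part of $W$ by choosing

$$\dot h+2a_0h=c\,\alpha,\qquad \mu(t)=\mu_0+m(2h-\alpha). \tag{6}$$

This filter needs only the present and past base motion, and it leaves $W=h^2$.

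The analysis below applies to any modulation for which $\dot\rho$ is continuous and bounded and, for $t\ge0$,

$$\rho=\dot\theta,\qquad |\theta|\le\vartheta,\qquad |\rho|\le r,\qquad |W|\le\sigma. \tag{7}$$

Eq. (6) meets these conditions whenever the base motion has a bounded time integral, as does any finite sum of harmonics with arbitrary nonzero frequencies. To see this, let $\alpha=\dot\eta$ with $|\eta|\le\bar\eta$ and $|\alpha|\le\bar\alpha$, and start the filter from $h(0)=0$. The function $H=c\eta(0)/(2a_0)+\int_0^th\,dt$ satisfies $\dot H+2a_0H=c\eta$. As $c\le a_0$, we have $|H|\le\bar\eta/2$ and $|h|\le\bar\alpha/2$. With $\theta=\eta-H$, we can take

$$\vartheta=\tfrac32\bar\eta,\qquad r=\tfrac32\bar\alpha,\qquad \sigma=\tfrac14\bar\alpha^2. \tag{8}$$

The integral of $\beta$ is also bounded, so the mean of $\mu$ remains $\mu_0$.

### 3.2 Energy analysis

Let $p>0$ and $q>\sigma$, and write

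$$\gamma=p/q,\qquad \omega_*=\sqrt{q-\sigma},\qquad E=e^{\vartheta},\qquad k=E-1.$$

Fix $t_0\ge0$. Let $\mathcal X$ be the space of real $x\in H^3(t_0,\infty)$ with $x=\dot x=\ddot x=0$ at $t_0$. For $x\in\mathcal X$, set $f=Lx$ and $y=\dot x$. Norms and inner products in this section are those of $L^2(t_0,\infty)$, and all boundary terms vanish.

First, we multiply $f$ by $y$ and integrate. The terms $(c+2\rho)y\dot y+\dot\rho y^2+pxy$ form a total derivative, so

$$\int(q+\rho^2-W)y^2\,dt=\|\ddot x\|^2+\langle f,y\rangle,\qquad\text{hence}\qquad \|y\|\le\frac{\|\ddot x\|}{\omega_*}+\frac{\|f\|}{\omega_*^2}. \tag{9}$$

Second, the variable $\zeta=\ddot x+qx$ satisfies

$$\dot\zeta+\gamma\zeta=f-(c-\gamma+\rho)\ddot x-D(\rho y)-(\rho^2-W)y.$$

On the imaginary axis, $|\gamma/(s+\gamma)|\le1$ and $|\gamma s/(s+\gamma)|\le\gamma$. Parseval's identity therefore gives

$$\gamma\|\zeta\|\le\|f\|+(|c-\gamma|+r)\|\ddot x\|+(\gamma r+r^2+\sigma)\|y\|. \tag{10}$$

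Third, we define $u=e^\theta y+\gamma x$. Using $D^2(e^\theta y)=e^\theta(D+\rho)^2y$ and $c\ddot x+px=(c-\gamma)\ddot x+\gamma\zeta$, we find

$$e^\theta f=\ddot u+qu+(c-\gamma)e^\theta\ddot x+\gamma(e^\theta-1)\zeta-We^\theta y. \tag{11}$$

On multiplying by $\dot u$, the first two terms on the right become the derivative of the energy $(\dot u^2+qu^2)/2$. The balance is

$$(c-\gamma)\langle e^\theta\ddot x,\dot u\rangle=\langle e^\theta f+We^\theta y-\gamma(e^\theta-1)\zeta,\ \dot u\rangle. \tag{12}$$

Here $\dot u=e^\theta\ddot x+(\rho e^\theta+\gamma)y$. Since $\langle\ddot x,y\rangle=0$, we have

$$\langle e^\theta\ddot x,\dot u\rangle\ge E^{-2}\|\ddot x\|^2-(E^2r+k\gamma)\|\ddot x\|\|y\|,\qquad \|\dot u\|\le E\|\ddot x\|+(Er+\gamma)\|y\|.$$

We insert these bounds and Eqs. (9) and (10) in Eq. (12). With

$$\begin{gathered}U=E+\frac{Er+\gamma}{\omega_*},\qquad F=E^{-2}-\frac{E^2r+k\gamma}{\omega_*}-kU,\\ G=U\left[kr+\frac{k(\gamma r+r^2+\sigma)+E\sigma}{\omega_*}\right],\end{gathered} \tag{13}$$

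the outcome is

$$\big(|c-\gamma|F-G\big)\|\ddot x\|^2\le{\rm const}\,\big(\|\ddot x\|\|f\|+\|f\|^2\big). \tag{14}$$

### 3.3 Determination of the stable domain

Suppose that $|c-\gamma|F>G$. Eq. (14) then bounds $\|\ddot x\|$ by a multiple of $\|f\|$. Eqs. (9) and (10), the identity $qx=\zeta-\ddot x$, and Eq. (5) bound the other derivatives in turn. Thus $\|x\|_{H^3}\le{\rm const}\,\|Lx\|$ on $\mathcal X$, with a constant independent of $t_0$.

Let $L_\lambda$, $0\le\lambda\le1$, be obtained by replacing $(\theta,W)$ with $(\lambda\theta,\lambda W)$. These operators satisfy Eq. (7), so the same estimate holds for all of them. By a Neumann series, surjectivity onto $L^2$ passes from one value of $\lambda$ to the next in steps of fixed length. Hence $L$ is onto if and only if the unforced operator $L_0$ is onto.

For these operators, being onto for every $t_0$ is equivalent to stability. Stability implies surjectivity by variation of constants. Conversely, if $L$ is onto, then $e^{\delta t}Le^{-\delta t}=L+O(\delta)$ is invertible for some $\delta>0$, uniformly in $t_0$. Take a free solution $x$ and a smooth cutoff $\chi$ that vanishes near $t_0$ and equals one after $t_0+1$. Then $L(\chi x)$ is supported in $[t_0,t_0+1]$ and is bounded by a multiple of the initial state. By uniqueness for the initial-value problem, $e^{\delta(t-t_0)}\chi x$ is bounded in $H^3$ by a multiple of the initial state. Sobolev's inequality gives uniform exponential decay. We have proved the following.

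**Result 1.** *Under Eq. (7), let $p>0$, $q>\sigma$ and*

$$|c-p/q|\,F>G. \tag{15}$$

*Then the excited system is stable if and only if the unforced system is stable.*

At fixed $K_d$, the unforced stable interval of $K_p$ corresponds to $0<\gamma<c$. If the base motion is scaled down, Eq. (8) shows that $F\to1$ and that $G$ is quadratic in the amplitude. Both statements are uniform for $0<\gamma\le c$ and $q\ge q_0$, for any $q_0>0$.

A simpler form holds if $\vartheta\le1/20$ and $\omega_*\ge20\max(r,c)$. For $\gamma<c$, Eq. (13) then gives $U\le1.154$, $F\ge0.787$ and $G\le1.31(\vartheta r+\sigma/\omega_*)$. The system is therefore stable for

$$0<\frac pq<c-1.7\left(\vartheta r+\frac{\sigma}{\omega_*}\right). \tag{16}$$

### 3.4 Amplitude and phase for harmonic base motion

For $w=-A\cos\Omega t$, put $a_1=RA/(2C)$. The periodic solution of Eq. (6) gives $\mu=\mu_0+\mu_1\cos(\Omega t-\phi)$ with

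$$\mu_1e^{i\phi}=ma_1\frac{2b_0-i\Omega}{2a_0-i\Omega},\qquad \phi=\arctan\frac{2b_0}{\Omega}-\arctan\frac{2a_0}{\Omega}<0. \tag{17}$$

This is the complex optimum of [1], in the form used in its Eq. (51). Its imaginary part is therefore the required quadrature component of the modulation, and the optimal phase is not zero.

The parameters of [1] are $m=7650$ kg, $C=0.05$ Nm²/A², $R=9.71$ Ω, $z_0=0.015$ m, $A=0.0142$ m, $\mu_0=4000$ Ns/m and $\Omega=80$ rad/s. They give $a_1=1.379$ s⁻¹, $c=0.934$ s⁻¹, $\mu_1\approx1.05\times10^4$ Ns/m and $\phi\approx-0.023$ rad.

For the periodic solution we can take $r=a_1$, $\vartheta=a_1/\Omega$ and $\sigma=(ca_1/\Omega)^2$. Eq. (16) then guarantees more than 95% of the unforced stable interval of $K_p$, for every $K_d\ge4800$ Vs/m. Without modulation, the ellipse of [1] removes a fraction of about $a_1/(2c)$, or 74%, at its centre.

## 4 Stability analysis for periodically varying coefficients

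Eq. (6) leaves room for very small resonance zones. For periodic base motion we now remove them altogether.

Let $\alpha$ have period $T=2\pi/\Omega$ and zero mean. We choose the time unit so that $\Omega=1$. For a periodic function with Fourier coefficients $f_j$, let $\|f\|_1=\sum_j|f_j|$. This norm bounds $\max|f|$ and is submultiplicative. We assume

$$\varepsilon:=\|\alpha\|_1\le1/30. \tag{18}$$

For harmonic motion, $\varepsilon=RA/(2C\Omega)$ in physical units. The parameters of [1] give $\varepsilon\approx1/58$.

Let $P(\lambda)=\det(\lambda I-M)$, where $M$ is the monodromy matrix. For zero-mean $\beta$, Liouville's formula gives $\det M=e^{-cT}$. In the half-plane $p>0$, the harmonic ($T_1$) zones are the set where $P(1)<0$, and the subharmonic ($T_2$) zones are the set where $P(-1)>0$. Their boundaries carry periodic or antiperiodic solutions. The ellipse of [1] approximates one such boundary.

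### 4.1 Fourier equations

Let $\Pi$ subtract the mean, and define $v=\Pi(\rho^2-W)$ and $Q=q-{\rm mean}(\alpha\beta)$. For zero-mean $h$, Eq. (5) becomes

$$\dddot x+(c+2\rho)\ddot x+(Q+\dot\rho+v)\dot x+px=0. \tag{19}$$

Let $h^{\circ},\beta^{\circ},\rho^{\circ}$ be the periodic functions given by Eq. (6). The Fourier multipliers taking $\alpha$ to $\beta^\circ$ and $\rho^\circ$ are $-(ij+2b_0)/(ij+2a_0)$ and $(ij+a_0+b_0)/(ij+2a_0)$. Hence $\|\beta^\circ\|_1,\|\rho^\circ\|_1\le\varepsilon$.

Writing $h=h^\circ+\tilde h$, we have $\beta=\beta^\circ+2\tilde h$, $\rho=\rho^\circ-\tilde h$ and

$$(D+2a_0)\tilde h+2\Pi(\alpha\tilde h)=-\Pi(\alpha\beta^\circ)-v. \tag{20}$$

On zero-mean functions, $(D+2a_0)^{-1}$ has norm at most one. Each real zero-mean $v$ with $\|v\|_1<\infty$ thus determines a unique real zero-mean $\tilde h\in C^1$, with

$$\|\tilde h\|_1\le\frac{\varepsilon^2+\|v\|_1}{1-2\varepsilon}.$$

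The map $v\mapsto\tilde h$ is affine, with Lipschitz constant at most $1.08$. We can therefore treat $v$ as the design variable.

If $x(t+T)=\pm x(t)$, the frequencies $\nu$ of $y=\dot x$ are nonzero integers or half-odd integers, respectively. For these $\nu$, Eq. (19) reads

$$\begin{gathered}d(\nu)y_\nu+\sum_{\nu'}K(\nu,\nu')y_{\nu'}=0,\\ d(\nu)=Q-\nu^2+i\Big(c\nu-\frac p\nu\Big),\qquad K(\nu,\nu')=i(\nu+\nu')\rho_{\nu-\nu'}+v_{\nu-\nu'}.\end{gathered} \tag{21}$$

In the periodic case there is also an equation at $\nu=0$. For $p\ne0$ it only fixes the mean of $x$.

Zone $n\ge1$ belongs to the frequency $\omega=n/2$. The key property of Eq. (21) is that $K(-\omega,\omega)=v_{-n}$. The function $\rho$ does not couple the two resonant modes directly, so $v_{-n}$ can be used to cancel their indirect coupling.

For $\nu\in\omega+\mathbb Z$ with $\nu\ne0,\pm\omega$, put $\ell(\nu)=\big||\nu|-\omega\big|$. Then

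$$\ell\ge1,\qquad |\nu|+\omega\ge2,\qquad |\omega^2-\nu^2|=\ell\,(|\nu|+\omega),\qquad \max(1,\omega/|\nu|)\le3\ell. \tag{22}$$

The last inequality follows from $\omega\le|\nu|+\ell$ and $|\nu|\ge1/2$.

### 4.2 Determination of the modulation

For every $n\ge1$ we seek gains $(p_n,Q_n)$ and a solution of Eq. (21) with no component at $-\omega$:

$$\begin{gathered}\varphi^n=e^{i\omega t}\Big(1+\sum_{j\in I_n}\varphi^n_je^{ijt}\Big),\qquad I_n=\mathbb Z\setminus\{0,-n,-n/2\},\\ Q_n=\omega^2+n\,{\rm Re}\,\tau_n,\qquad p_n=c\omega^2-n\omega\,{\rm Im}\,\tau_n.\end{gathered} \tag{23}$$

Here $\tau_n$ is a complex unknown, and $\varphi^n_j=0$ for $j\notin I_n$. The equations at $\nu=\omega+l$ with $l\in I_n$, at $\nu=\omega$, and at $\nu=-\omega$ are

$$\begin{aligned}l(n+l)\Big(1-\frac{ic}{\nu}\Big)\varphi^n_l={}&n\Big({\rm Re}\,\tau_n+i\frac\omega\nu{\rm Im}\,\tau_n\Big)\varphi^n_l+i(n+l)\rho_l+v_l\\&+\sum_j\big[i(n+l+j)\rho_{l-j}+v_{l-j}\big]\varphi^n_j,\end{aligned} \tag{24}$$

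$$n\tau_n=-\sum_j\big[i(n+j)\rho_{-j}+v_{-j}\big]\varphi^n_j, \tag{25}$$

$$v_{-n}=-\sum_j\big[ij\rho_{-n-j}+v_{-n-j}\big]\varphi^n_j. \tag{26}$$

We regard these equations, for all $n$ at once, as an iteration. The right-hand sides define new values of $(\varphi,\tau,v)$, with $v_n=v_{-n}^*$ and with $\rho$ obtained from Eq. (20). The norms are

$$N_\varphi=\sum_j|j|\sup_n|\varphi^n_j|,\qquad N_\tau=\sup_n|\tau_n|,\qquad N_v=\|v\|_1,\qquad N_\rho=\|\rho\|_1.$$

In Eq. (24), we have $|1-ic/\nu|\ge1$, $|n+l|\ge1$ and $|n+l+j|/|n+l|\le2|j|$. Eq. (22) also gives $n\max(1,\omega/|\nu|)\le6|l(n+l)|$. We divide Eq. (24) by $|n+l|$, take the supremum over $n$, and sum over $l$. Eqs. (25) and (26) are estimated directly. The new values, marked by primes, satisfy

$$\begin{aligned}N_\varphi'&\le N_\rho+N_v+(6N_\tau+2N_\rho+N_v)N_\varphi,\\ N_\tau'&\le(2N_\rho+N_v)N_\varphi,\\ N_v'&\le2(N_\rho+N_v)N_\varphi.\end{aligned} \tag{27}$$

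Consider the closed set

$$N_\varphi\le1.7\,\varepsilon,\qquad N_\tau\le5\varepsilon^2,\qquad N_v\le5\varepsilon^2. \tag{28}$$

On it, Eq. (18) gives $\|\tilde h\|_1\le6.5\varepsilon^2$ and $N_\rho\le1.22\varepsilon$. Eq. (27) then gives $N_\varphi'\le1.6\varepsilon$, $N_\tau'\le4.5\varepsilon^2$ and $N_v'\le4.8\varepsilon^2$. The set is therefore mapped into itself.

Every term of the iteration is real-linear or real-bilinear in $(\varphi,\tau,v,\rho)$. The same estimates thus apply to the difference of two points. Denoting the norms of the differences by $\delta$, and using $\delta_\rho\le1.08\,\delta_v$, we obtain

$$\begin{aligned}\delta_\varphi'&\le0.13\,\delta_\varphi+0.35\,\delta_\tau+2.27\,\delta_v,\\ \delta_\tau'&\le0.09\,\delta_\varphi+0.19\,\delta_v,\\ \delta_v'&\le0.10\,\delta_\varphi+0.24\,\delta_v.\end{aligned}$$

The iteration contracts the distance $\max(\delta_\varphi/4,\delta_\tau,\delta_v)$ by a factor below $0.8$. It has a fixed point, and Eq. (20) turns this into a zero-mean modulation with $\|\beta-\beta^\circ\|_1\le13\varepsilon^2$.

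If $p_n\ne0$, each $\varphi^n$ yields a distributional, and hence classical, solution of Eq. (19). This solution and its complex conjugate are independent, and both have the multiplier $(-1)^n$. Coexistence therefore holds at $(p_n,Q_n)$.

### 4.3 Disappearance of all resonance zones

It remains to show that the multipliers $\pm1$ occur nowhere else. Let $p\ne0$, and suppose that Eq. (19) has a real nontrivial periodic or antiperiodic solution. Then $y\not\equiv0$, and $\sum|\nu||y_\nu|<\infty$ because $y\in C^2$.

Choose $\omega=n/2>0$ on the corresponding frequency lattice with $\omega^2$ nearest to $Q$. At every lattice frequency $\nu\ne0,\pm\omega$,

$$|d(\nu)|\ge|Q-\nu^2|\ge\tfrac12\ell(\nu)(|\nu|+\omega).$$

Set $Y=2\,{\rm Re}(y_\omega\varphi^n)$ and $\tilde y=y-Y$, so that $\tilde y$ has no components at $\pm\omega$. Since $Y$ solves Eq. (21) at $(p_n,Q_n)$,

$$d(\nu)\tilde y_\nu+\sum_{\nu'}K(\nu,\nu')\tilde y_{\nu'}=-\xi(\nu)Y_\nu,\qquad \xi(\nu)=Q-Q_n-i\,\frac{p-p_n}{\nu}. \tag{29}$$

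Let $N=\sum\ell(\nu)|\tilde y_\nu|$ and $S=|\xi(\omega)y_\omega|$. For $\nu,\nu'\ne0,\pm\omega$, Eq. (22) gives

$$|\xi(\nu)|\le3\ell(\nu)|\xi(\omega)|,\qquad \frac{|\nu+\nu'|}{|\nu|+\omega}\le\tfrac32\ell(\nu'),\qquad |\omega+\nu'|\le4\omega\,\ell(\nu').$$

In addition, $\sum\ell(\nu)|Y_\nu|\le2|y_\omega|N_\varphi$. We divide Eq. (29) at $\nu\ne\pm\omega$ by $(|\nu|+\omega)/2$ and sum. We then use Eq. (29) at $\nu=\omega$. The two results are

$$N\le(3N_\rho+N_v)N+\frac{12N_\varphi}{\omega}S,\qquad S\le\omega(4N_\rho+2N_v)N. \tag{30}$$

Here $3N_\rho+N_v\le0.128$, $4N_\rho+2N_v\le0.174$ and $N_\varphi\le0.057$. It follows that $S\le0.14\,S$, so $S=N=0$. Thus $y=Y$, which requires $y_\omega\ne0$ and hence $\xi(\omega)=0$. In other words, $(p,Q)=(p_n,Q_n)$.

These points form a discrete set because $Q_n\to\infty$. Removing them leaves each of the half-planes $p>0$ and $p<0$ connected. Hence $P(1)$ and $P(-1)$ have constant signs on each punctured half-plane.

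The signs can be found at $Q=-1$. A periodic or antiperiodic solution satisfies $\int\dot y^2=\int(Q+v)y^2$ over one period, by the calculation of Eq. (9). As $|v|<1$, there is no such nontrivial solution at $Q=-1$, $p\ne0$, even when $(\rho,v)$ is scaled continuously to zero. The signs are thus those for the constant-coefficient equation, where $P(\lambda)=\prod(\lambda-e^{sT})$ over the roots of $s^3+cs^2-s+p$. The number of positive roots is even for $p>0$ and odd for $p<0$. Therefore $P(-1)<0$, and $P(1)$ has the sign of $p$.

Finally, consider a point with $p>0$ on the boundary of the stable domain. It has a multiplier on the unit circle. Either this multiplier belongs to a non-real pair, or the point is a coexistence point. In both cases the third multiplier is $e^{-cT}$ and all solutions are bounded. For $p=0$ there is a constant solution, and for $p<0$ the inequality $P(1)\le0$ gives a real multiplier of at least one. This establishes the main result.

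**Result 2.** *For every zero-mean periodic base motion satisfying Eq. (18), there is a zero-mean modulation of the same period, independent of the gains, with the following properties.*

1. *$P(1)\ge0$ and $P(-1)\le0$ throughout $p>0$. All harmonic and subharmonic resonance zones are empty.*
2. *Equality occurs only at the isolated points $(p_n,Q_n)$, where two independent solutions coexist.*
3. *No point with $p\le0$ is stable. On the boundary of the stable domain in $p>0$, all solutions are bounded, as in the unforced system.*
4. *The modulation is the limit of a geometrically convergent iteration, and $\|\beta-\beta^\circ\|_1\le13\varepsilon^2$.*

Since $W=\rho^2-v+{\rm mean}(\alpha\beta)=O(\varepsilon^2)$, Result 1 also applies to this modulation, again with a quadratic loss.

For harmonic base motion, the leading correction is explicit. At order $\varepsilon$, only $\rho_{\pm1}$ and $\varphi^n_{\pm1}$ are nonzero. A term of order $\varepsilon^2$ in Eq. (26) would need $n=2$ and $j=-1$, but $-1\notin I_2$. Hence $v=O(\varepsilon^3)$ and

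$$\beta=\beta^\circ-2(D+2a_0)^{-1}\Pi(\alpha\beta^\circ)+O(\varepsilon^3). \tag{31}$$

The added term is a second harmonic. Its amplitude relative to the first is $a_1/\big(2\sqrt{\Omega^2+a_0^2}\big)$, which is about 0.9% for the parameters of [1].

### 4.4 Limit of the suppression

We now ask whether another modulation could lose less stability. Take $\alpha=-\varepsilon\cos t$ and any family of zero-mean $T$-periodic modulations of the form $\beta=\varepsilon\beta^{(1)}+\varepsilon^2\beta^{(2)}+o(\varepsilon^2)$ in $C^1$. Write $W=\varepsilon W^{(1)}+O(\varepsilon^2)$. The function $W^{(1)}$ has zero mean, and it vanishes exactly when Eq. (6) holds at first order. The monodromy matrix depends analytically on the coefficients, so the standard expansions of simple and semisimple multipliers apply [10].

Suppose first that $W^{(1)}_n\ne0$ for some $n\ge1$. Take $\omega=n/2$, $q=\omega^2$ and $p=cq-\kappa\varepsilon$. At $\varepsilon=0$, the multiplier $(-1)^n$ is double and semisimple. For the exponents $i\omega+\varepsilon\lambda+o(\varepsilon)$, the amplitudes $x_\pm$ of $e^{\pm i\omega t}$ satisfy

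$$[2i\omega(c+i\omega)\lambda-\kappa]x_++i\omega W^{(1)}_nx_-=0.$$

The second equation follows by conjugating the coefficients at fixed $\lambda$ and interchanging $x_\pm$. Their determinant is

$$4\omega^2(c^2+\omega^2)\lambda^2+4\omega^2\kappa\lambda+\kappa^2-\omega^2|W^{(1)}_n|^2=0. \tag{32}$$

For $0<\kappa<\omega|W_n^{(1)}|$ there is a positive root. The system is then unstable at a distance of order $\varepsilon$ inside the wedge.

Suppose next that $W^{(1)}=0$. At first order, $\alpha,\beta,\rho,h$ are single harmonics. Denote their coefficients of $\varepsilon e^{it}$ by hats. Then $v=O(\varepsilon^2)$ and $Q-q=2\varepsilon^2(|\hat\rho|^2-|\hat h|^2)+o(\varepsilon^2)$.

Take $q=\omega^2$ with $2\omega$ not an integer, and $p=cq-\kappa\varepsilon^2$. The exponent near $i\omega$ is $i\omega+\varepsilon^2\lambda+o(\varepsilon^2)$. At the sidebands $\nu=\omega\pm1$, the unforced characteristic polynomial equals $(c+i\nu)(\omega^2-\nu^2)$. The couplings to a sideband and back have the product $\varepsilon^2|\hat\rho|^2\omega\nu(\omega+\nu)^2$. Eliminating the sidebands gives

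$$2i\omega(c+i\omega)\lambda=\kappa-2i\omega(|\hat\rho|^2-|\hat h|^2)+|\hat\rho|^2\sum_{\nu=\omega\pm1}\frac{\omega\nu(\omega+\nu)}{(c+i\nu)(\omega-\nu)}. \tag{33}$$

The real part of $\lambda$ follows from

$$\begin{gathered}2(c^2+\omega^2)\,{\rm Re}\,\lambda=-\kappa+c\big[(J-2)|\hat\rho|^2+2|\hat h|^2\big],\\ J=\frac{2(1-\omega^2)+2c^2(8\omega^2+1)}{(c^2+\omega^2+1)^2-4\omega^2}.\end{gathered} \tag{34}$$

At $\omega^2=1+c^2$ we have $J=4$, and the square bracket equals $|\hat\alpha|^2+|\hat\beta|^2>1/4$. By continuity, the strict inequality also holds at nearby $\omega$ with $2\omega$ not an integer. There, $\kappa=c/4$ gives ${\rm Re}\,\lambda>0$. In physical units, the conclusion is as follows.

**Result 3.** *For harmonic base motion and any such family of modulations, there is a fixed $q>0$ such that the system is unstable at $p=cq-ca_1^2/4$ for all sufficiently small $a_1>0$. If the family violates Eq. (6) at first order, instability extends into the wedge by an amount proportional to $a_1$.*

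The quadratic order in Result 1 is therefore optimal. Eq. (34) also shows that the inclined boundary, which is unchanged in the approximation of [1], moves at second order.

## 5 Conclusions

The suppression found in [1] for one resonance zone and one harmonic extends to the whole plane of control gains. The causal filter of Eq. (6) reduces the loss of stability to second order for any bounded base motion with a bounded time integral and bounded velocity. For the published parameters it guarantees more than 95% of the unforced stable width whenever $K_d\ge4800$ Vs/m. For periodic motion, a second-order correction closes every resonance zone exactly. The quadratic shift of the inclined boundary that remains cannot be removed by any periodic zero-mean modulation of the class considered.

These results concern the linearized single-magnet model, and they place no limit on the aerodynamic actuator. In the example of Section 3.4, $\mu_1$ exceeds $\mu_0$, so the aeroelastic coefficient must change sign. The exact correction requires knowledge of one full period of the base motion. Exact closure beyond the bound of Eq. (18), and suppression of the combination resonances of [2], remain open.
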